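\documentclass[pra,aps,twocolumn,amsmath,amssymb]{revtex4-1}
\def\br{{\bf r}}
\def\bp{{\bf p}}
\def\cE{{\cal E}}
\def\cD{{\cal D}}
\def\cP{{\cal P}}
\def\cG{{\cal G}}
\def\meq{\mathrm{eq}}
\def\mw{\mathrm{w}}
\def\md{\mathrm{d}}
\def\la{\langle}
\def\ra{\rangle}
\def\bw{\bar\omega}

\begin{document}

\title{Exact bounds on the heating and relaxation of a laser-stirred 2D Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a trapped two-dimensional (2D) Bose gas that is stirred by a laser beam moving on a circle. Singh \textit{et al.}, Phys. Rev. A \textbf{95}, 043631 (2017), found in classical field simulations that such a gas is out of equilibrium when its temperature is measured, and that it equilibrates within a few seconds. Here we derive bounds that hold for the quantum many-body dynamics, at any temperature and stirrer strength. They rest on the inequality $E^2-\omega^2L^2\ge E_0(S)^2$ for every state of contact-interacting bosons, where $\omega$ is the trap frequency, $L$ the angular momentum, and $E_0(S)$ the equilibrium energy at the same entropy. We show that the heating has a ceiling that is independent of the stirring time. In an isotropic trap the gas never reaches equilibrium at rest, and we give the rotating equilibrium and its wing temperature in closed form. For a large cloud in a trap with frequency splitting $\delta$, we show that the angular momentum of a rigidly rotating gas cannot decay faster than $\cos\delta t$, whatever its vortex and collision dynamics. This bound is attained. We also show how to measure the heating without waiting for relaxation.
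\end{abstract}
\maketitle

\section{Introduction}

A superfluid lets a slow obstacle pass without dissipation. In ultracold gases this is tested by moving a laser beam through the cloud and recording the heating, which sets in at a critical velocity $v_c$ \cite{Raman1999,Weimer2015}. The heating is usually read from the thermal wings of the cloud. This presumes that the deposited energy has turned into heat by the time of the measurement.

In two dimensions, superfluidity appears at the Berezinskii-Kosterlitz-Thouless (BKT) transition. Desbuquois \textit{et al.} \cite{Desbuquois2012} stirred a trapped 2D gas on a circle and found a nonzero $v_c$ for local chemical potentials $\mu_{\rm loc}/k_{\rm B}T\gtrsim0.24$, above the BKT value of about $0.13$ \cite{Prokofev2001}. Singh \textit{et al.} \cite{Singh2017} explained this shift with c-field simulations on a lattice. Their threshold is $0.22$ if the heating is taken from the wing temperature $T_\mw$. It is $0.11$ if the heating is taken from the temperature $T_\meq$ of a gas at rest with the same total energy. They traced the difference to slow vortex decay, and reported equilibration after about $2.5\,$s.

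Further simulations have addressed stirring \cite{Kiehn2022} and vortex decay \cite{Stagg2015,Groszek2026}. The role of angular momentum is known from rotating traps. Gu\'ery-Odelin \cite{GO2000} derived the spin-down of a Boltzmann gas from linearized moment equations. Zhuravlev \textit{et al.} \cite{Zhuravlev2001} added vortices in a friction model, and noted that they persist in an isotropic trap. Spin-down has also been simulated \cite{Wright2010} and measured \cite{Riedl2009}. Wright \textit{et al.} \cite{Wright2008} used the conserved rotating-frame energy to estimate the heat released in a stirred Thomas-Fermi condensate at zero temperature. Rotating equilibria are treated in Refs.~\cite{LL,Stringari1999,Lee2026}. These results concern equilibrium or rely on an approximation of the dynamics.

In this paper we constrain the stirring and the relaxation without solving or approximating the many-body dynamics. We derive an inequality between energy, angular momentum, and entropy that holds in every state. It turns the numerical evidence for non-equilibrium of Ref.~\cite{Singh2017} into a quantitative bound, and shows that waiting does not restore equilibrium at rest unless rotational symmetry is broken. It also promotes the estimate of Ref.~\cite{Wright2008} to a sharp bound at all temperatures, and extends the fastest spin-down of Ref.~\cite{GO2000} to a limit for interacting Bose gases far from equilibrium. To our knowledge these bounds are new.

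The plan is the following. Sec.~\ref{sec_method} introduces the model and the inequality. In Sec.~\ref{sec_response} we bound the heating, and in Sec.~\ref{sec_diss} we divide it into heat and rotation. Sec.~\ref{sec_exp} gives estimates for the experiment. In Sec.~\ref{sec_relax} we bound the relaxation, and Sec.~\ref{sec_conc} contains our conclusions.

\section{Analytical method}\label{sec_method}

We set $\hbar=m=k_{\rm B}=1$ and consider $N$ spinless bosons with the Hamiltonian
\begin{equation}\label{eq_H}
\hat H=\sum_j\frac{\bp_j^2+\omega^2r_j^2}{2}+\hat H_z+\sum_{j<k}U(\br_{jk},z_{jk}).
\end{equation}
$\br=(x,y)$ and $\bp$ are the in-plane position and momentum. $\hat H_z\ge0$ is the energy of the axial oscillator above its zero point. It is present for a quasi-2D gas and absent for a pure-2D gas. The pair potential $U\ge0$ is symmetric about the $z$ axis. We write $E=\la\hat H\ra$ and $L=\la\hat L\ra$, with $\hat L=\sum_j(xp_y-yp_x)_j$, and $S$ for the von Neumann entropy.

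The gas starts in a thermal state with energy $E_i$, entropy $S_i$, and $L=0$. We add the stirring term $\lambda(t)\hat V(t)$, where
\begin{equation}
\hat V(t)=V_0\sum_j\exp\Bigl(-\frac{(\br_j-\br_s(t))^2}{2\sigma^2}\Bigr)
\end{equation}
and $\br_s=R(\cos\Omega t,\sin\Omega t)$. The ramp $\lambda(t)$ vanishes before and after stirring. The stirring velocity is $v=R\Omega$, and we assume $0<u<1$ for $u=\Omega/\omega$.

The gas at rest enters only through its equilibrium energy $\cE(S,\nu)$ at entropy $S$ in a trap of frequency $\nu$. We abbreviate $E_0(S)=\cE(S,\omega)$. The equilibrium temperature at energy $E$ is $\Theta(E)$, so that $T_\meq=\Theta(E)$. Where indicated, we use two standard properties of the dilute gas.

(C) \textit{Contact interaction.} The interaction is unchanged by the replacement $U(\br,z)\to|\det M|\,U(M\br,z)$, for any invertible $2\times2$ matrix $M$. This is an identity for the delta interaction, which is the model of Ref.~\cite{Singh2017}. As in Ref.~\cite{PR1997}, we neglect the scale anomaly \cite{Olshanii2010}. Its relative size is of order $\tilde g/4\pi$, which is below $1\%$ for the experimental coupling $\tilde g=0.093$.

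(LDA) \textit{Local density approximation.} Equilibrium free energies take their large-cloud form. They then depend on the two in-plane trap frequencies only through their product, and rigid rotation enters only through the centrifugal potential \cite{Stringari1999}. We apply this to equilibrium states only.

In Appendix~\ref{app_ineq} we show, without (C) or (LDA), that every state of the gas obeys
\begin{equation}\label{eq_gen}
E-aL\ge\cE\bigl(S,\sqrt{\omega^2-a^2}\bigr)\quad\text{for all }|a|<\omega.
\end{equation}
With (C) we also show that $\cE(S,s\omega)\ge sE_0(S)$ for $0<s\le1$, with equality for the pure-2D gas. The right-hand side of Eq.~\ref{eq_gen} is then at least $\sqrt{1-a^2/\omega^2}\,E_0(S)$. Letting $|a|\to\omega$ shows that $\omega|L|<E$, so we may choose $a=\omega^2L/E$. This gives our central inequality,
\begin{equation}\label{eq_main}
E^2-\omega^2L^2\ge E_0(S)^2 .
\end{equation}
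It holds for pure- and quasi-2D gases, superfluid or normal, with any configuration of vortices and sound.

\section{Heating response}\label{sec_response}

The stirring potential rotates rigidly, so that $\partial_t\hat V=i\Omega[\hat V,\hat L]$. Since $[\hat H,\hat L]=0$, the Schr\"odinger equation gives
\begin{equation}\label{eq_K}
\frac{\md}{\md t}\la\hat H+\lambda\hat V-\Omega\hat L\ra=\dot\lambda\la\hat V\ra .
\end{equation}
After stirring, the heating $\Delta E=E-E_i$ is therefore
\begin{equation}\label{eq_work}
\Delta E=\Omega L+W,\qquad W=\int\md t\,\dot\lambda\la\hat V\ra .
\end{equation}
Apart from the switching work $W$, all energy enters together with angular momentum, whether it is carried by vortices, phonons, or thermal atoms.

$W$ is accumulated only during the ramps. For a repulsive beam the ramp down contributes negatively, and an abrupt ramp up contributes about $2\pi\sigma^2V_0n(R)$, where $n$ is the density. For the values $\sigma=1\,\mu$m, $V_0=80\,$nK, $n\approx40\,\mu{\rm m}^{-2}$, and $N\approx9\times10^4$ of Ref.~\cite{Singh2017}, this is $0.2\,$nK per atom.

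The evolution is unitary, so $S=S_i$ and $E_0(S)=E_i$. We define $K=E_i+W$ and insert $\omega L=(E-K)/u$ into Eq.~\ref{eq_main}. This gives $(1-u^2)E^2-2KE+K^2+u^2E_i^2\le0$, and hence
\begin{equation}
E\le\frac{K+u\sqrt{K^2-(1-u^2)E_i^2}}{1-u^2}.
\end{equation}
The right-hand side increases with $W$. For negligible $W$ we obtain the ceiling
\begin{equation}\label{eq_ceiling}
\frac{\Delta E}{E_i}\le\frac{2u^2}{1-u^2}=\frac{2v^2}{\omega^2R^2-v^2}.
\end{equation}
It does not depend on the stirring time or on the strength and shape of the beam. A heating law $\propto t_{\rm stir}(v^2-v_c^2)$, as used in the fits of Ref.~\cite{Desbuquois2012}, can thus hold only for a limited time.

A ceiling also exists without (C). For $u<1/2$ we choose $a=2\Omega$ in Eq.~\ref{eq_gen}. With Eq.~\ref{eq_work}, this gives $\Delta E\le E_i-\cE(S_i,\nu)+2W$ at $\nu^2=\omega^2-4\Omega^2$. Let $I_*=\la\sum_jr_j^2\ra$ in the equilibrium state at $(S_i,\nu)$. Using that state as a trial state for $\hat H$ yields $E_i\le\cE(S_i,\nu)+2\Omega^2I_*$. For any repulsive interaction we therefore have
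\begin{equation}
\Delta E\le2I_*\Omega^2+2W .
\end{equation}

\section{Dissipation into heat and rotation}\label{sec_diss}

We next ask how much of $\Delta E$ can become heat. Eq.~\ref{eq_main} holds for every density matrix, including any coarse-grained ensemble with the actual $E$ and $L$. In this section $S$ is the entropy of such an ensemble, and $E_0(S)-E_i$ is the heat produced. From Eqs.~\ref{eq_main} and \ref{eq_work}, the remainder obeys
\begin{equation}\label{eq_locked}
E-E_0(S)\ge E-\sqrt{E^2-\omega^2L^2}\ge\frac{(\Delta E-W)^2}{2u^2E}.
\end{equation}
This energy is extensive and cannot thermalize in an isotropic trap. Without (C), the last bound holds with $4$ in place of $2$, see Appendix~\ref{app_ineq}. Choosing $a=\Omega$ in Eq.~\ref{eq_gen} bounds the heat itself,
\begin{equation}\label{eq_heat}
E_0(S)\le K/\sqrt{1-u^2}.
\end{equation}

The state of maximal entropy at given $E$ and $L$ is the Gibbs state of $\hat H-\Omega_f\hat L$ at some temperature $T_f$. It is the endpoint of any relaxation that conserves only these quantities and $N$. This excludes persistent dipole and breathing oscillations, which our inequalities do allow for. We evaluate this state for the pure-2D gas with (C) and (LDA), writing $w=\Omega_f/\omega$ and $s=\sqrt{1-w^2}$.

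Its rotating-frame energy is $E-\Omega_fL=\cE(S,s\omega)=sE_0(S)$. Differentiating with respect to $S$ and $\Omega_f$ gives $T_f=s\,\Theta(E_0)$ and $\omega L=wE_0/s$. It follows that $E_0=sE$ and $w=\omega L/E$, so Eq.~\ref{eq_main} is an equality and cannot be improved. The far wings have the density $n\propto\exp(-s^2\omega^2r^2/2T_f)$, which a fit with the bare trap frequency interprets as $T_\mw=T_f/s^2$. In terms of the heating we obtain
\begin{equation}\label{eq_final}
w=\frac{\Delta E-W}{uE},\quad T_f=s\,\Theta(sE),\quad T_\mw=\frac{\Theta(sE)}{s}.
\end{equation}
With $c=\md\ln E/\md\ln\Theta$, to order $w^2$,
\begin{equation}\label{eq_bias}
\frac{T_\mw}{T_\meq}=1+\frac{c-1}{2c}w^2,\qquad\frac{T_f}{T_\meq}=1-\frac{c+1}{2c}w^2 .
\end{equation}
Neither $T_\mw$ nor $T_\meq$ is the temperature of the relaxed gas. The quasi-2D form of this result is given in Appendix~\ref{app_eos}.

If the gas equilibrates with the stirrer, then $w=u$ and $E=K/(1-u^2)$. This saturates Eq.~\ref{eq_heat}, and for $W=0$ the heating is exactly half of the ceiling in Eq.~\ref{eq_ceiling}. A Boltzmann gas, for which $\Theta=E/2N$, then has its initial temperature, although its wings indicate an increase by the factor $1/(1-u^2)$.

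\section{Comparison to experiment}\label{sec_exp}

We now estimate the size of these effects in Ref.~\cite{Desbuquois2012}, where $\omega=2\pi\times25\,$Hz and the stirring time is $t_{\rm stir}=0.2\,$s. We treat the gas as pure-2D and relaxed, and the trap as isotropic, so the numbers are indicative only.

The normal-regime data set has $N=38\,000$, $T=67\,$nK, $\mu=39\,$nK, and $R=16.6\,\mu$m. The reported heating is $\Delta T_\mw=a_1n\,t_{\rm stir}v^2$, with $a_1\approx3\times10^{-6}\,$nK\,s. The Hartree-Fock density at the stirrer is $n\approx5.8\,\mu{\rm m}^{-2}$. At $v=1\,$mm/s, or $u=0.38$, this gives $\Delta T_\mw\approx3.5\,$nK. In Appendix~\ref{app_eos} we estimate $c\approx1$ and $E_i/N\approx45\,$nK, so that $\Delta E/E_i\approx0.05$.

The gas then carries about $5\hbar$ per atom. Eq.~\ref{eq_final} gives $w\approx0.13$, one third of the stirring frequency. About $1.2\,$nK of the apparent $3.5\,$nK is due to the centrifugal force. At constant power the heating would violate Eq.~\ref{eq_ceiling} after about $1.3\,$s, so saturation should be observable with moderately longer stirring.

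The superfluid core has a radius $r_c\approx15\,\mu$m. By Feynman's rule \cite{Feynman1955}, it contains a net number $m\Omega_fr_c^2/\hbar\approx6$ of vortices in the rotating equilibrium. This is so even though the beam stirs only the normal region.

\section{Relaxation dynamics}\label{sec_relax}

We now turn to the evolution after stirring, first in an isotropic and then in an anisotropic trap.

\subsection{Energy-flow dynamics}

In an isotropic trap, $L=(\Delta E-W)/\Omega$ at all later times. The equilibrium entropy $S_\meq(E)$ of the gas at rest is concave, with slope $1/T_\meq$. Eq.~\ref{eq_locked} therefore implies that the coarse-grained entropy always satisfies
\begin{equation}\label{eq_deficit}
S_\meq(E)-S(t)\ge\frac{(\Delta E-W)^2}{2u^2E\,T_\meq}.
\end{equation}
The gas stays macroscopically away from the equilibrium that defines $T_\meq$, however fast its vortices recombine and drift.

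If the state reached after $2.5\,$s in Ref.~\cite{Singh2017} is at rest, its angular momentum must have been lost to the square lattice. This is plausible, because the in-plane bandwidth of $89\,$nK is close to the temperature of $85\,$nK, but we have not tested it.

Although the gas does not relax to $T_\meq$, this quantity can be measured at any time after stirring. We obtain two methods from known sum rules. First, for the pure-2D gas with (C), $I=\la\sum_jr_j^2\ra$ obeys $\ddot I=4E-4\omega^2I$ in every state \cite{PR1997,SaintJalm2019}. Therefore
\begin{equation}\label{eq_cal1}
E=\frac{\omega^2}{2}\Bigl[I(t)+I\Bigl(t+\frac{\pi}{2\omega}\Bigr)\Bigr].
\end{equation}
Two density profiles taken $10\,$ms apart give the total energy, including the part held by vortices.

The second method holds for any $U$, and also in quasi-2D. The moment $\chi=\la\sum_jx_jy_j\ra$ obeys $\ddot\chi=\la\sum_j(2p_xp_y+xF_y+yF_x)_j\ra$, where the forces $F$ depend only on the positions. A short quadrupole pulse of strength $k$ sends $(p_x,p_y)$ to $(p_x-kx,p_y+ky)$. It changes $p_xp_y$ by $-k(xp_y-yp_x)-k^2xy$. Comparing $\ddot\chi$ just after pulses of either sign and using Eq.~\ref{eq_work}, we find
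\begin{equation}\label{eq_cal2}
\Delta E=W+\frac{\Omega}{4k}\bigl(\ddot\chi_{-k}-\ddot\chi_{+k}\bigr).
\end{equation}
This uses the sum rule of Ref.~\cite{Zambelli1998} in the time domain. Both methods give the energy-based heating for which Ref.~\cite{Singh2017} found an unshifted threshold.

\subsection{Spin-down dynamics}

A real trap has slightly different frequencies $\omega_x>\omega_y$, so the gas can spin down. We define $\delta=\omega_x-\omega_y$ and $\bw=\sqrt{\omega_x\omega_y}$, and use (C) and (LDA). The natural variables are
\begin{align}
\tilde L&=\Bigl\la\sum_j\Bigl(\frac{\omega_x}{\bw}xp_y-\frac{\omega_y}{\bw}yp_x\Bigr)_j\Bigr\ra,\\
Q&=\Bigl\la\sum_j\Bigl(\bw xy+\frac{p_xp_y}{\bw}\Bigr)_j\Bigr\ra .
\end{align}
$\tilde L$ reduces to $L$ for $\delta\to0$. In Appendix~\ref{app_aniso} we show that every state satisfies
\begin{equation}\label{eq_disc}
\frac{\md\tilde L}{\md t}=\delta\,Q,\qquad\tilde L^2+Q^2\le\Lambda^2,
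\end{equation}
where
\begin{equation}\label{eq_Lambda}
\Lambda=\inf_{0<a<\bw}\frac{E-\cE(S,\sqrt{\bw^2-a^2})}{a}\le\frac{\sqrt{E^2-\cE(S,\bw)^2}}{\bw}.
\end{equation}
The radius $\Lambda$ is constant in time, because $E$ and the von Neumann entropy $S$ are conserved.

For any $\Lambda'>\Lambda$, Eq.~\ref{eq_disc} shows that the angle $\arccos(\tilde L/\Lambda')$ changes at a rate of at most $\delta$. Integrating and letting $\Lambda'\to\Lambda$, we obtain
\begin{equation}\label{eq_speed}
\tilde L(t)\ge\Lambda\cos(\theta_0+\delta t),\qquad\cos\theta_0=\tilde L(0)/\Lambda,
\end{equation}
as long as $\theta_0+\delta t\le\pi$. This holds for an arbitrary initial state. A rigidly rotating equilibrium has $\theta_0=0$, and so
\begin{equation}\label{eq_cos}
\tilde L(t)\ge\tilde L(0)\cos\delta t,\qquad0\le\delta t\le\pi .
\end{equation}
The ideal gas attains this bound, as shown in Appendix~\ref{app_aniso}. Collisions, mutual friction, and vortex annihilation can thus only delay the spin-down.

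For the Boltzmann gas, Ref.~\cite{GO2000} found a decay rate of at most $\delta$, to leading order in the anisotropy. Eq.~\ref{eq_cos} shows that this time scale is a general limit, also beyond linear response and in the superfluid phase. For $\delta/\bw=1\%$ and $\bw=2\pi\times25\,$Hz, a rotating equilibrium keeps more than $98\%$ of its angular momentum after $0.1\,$s. It cannot stop in less than $1.0\,$s.

The anisotropy also acts during stirring. Let $t$ be the time since stirring began, and $E_m$ the largest value of $E$ reached. In Appendix~\ref{app_aniso} we show that, after stirring,
\begin{equation}\label{eq_total}
L(t)\ge\frac{\Delta E-W}{\Omega}-\frac{\omega_x^2-\omega_y^2}{\bw^2}\,t\sqrt{E_m^2-E_i^2}.
\end{equation}
For the example of Sec.~\ref{sec_exp}, with $E_m=E$, the right-hand side is positive at the measurement time $t=0.3\,$s if $\delta/\bw\lesssim0.4\%$. Ref.~\cite{Desbuquois2012} does not quote $\delta$, so we cannot decide whether this condition was met.

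\section{Conclusions}\label{sec_conc}

We have derived an inequality between the energy, angular momentum, and entropy of a trapped Bose gas, and applied it to circular laser stirring. It gives a ceiling on the heating and a sharp bound on the heat produced. It shows that the stirred gas cannot equilibrate at rest in an isotropic trap, and it gives a sharp limit on the spin-down in an anisotropic one. The lack of equilibrium seen numerically in Ref.~\cite{Singh2017} thus has a component that is fixed by symmetry and thermodynamics, and that outlasts the internal relaxation if the trap is sufficiently round.

Our bounds do not determine $v_c$, the vortex recombination time, or the value of the apparent threshold. These still require a dynamical calculation. However, Eqs.~\ref{eq_cal1} and \ref{eq_cal2} allow the heating to be measured independently of the relaxation. The predicted saturation of the heating and the remaining vortices could be tested in the same experiment.

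\appendix

\section{Energy-entropy inequality}\label{app_ineq}

Here we derive Eq.~\ref{eq_gen} and its scaling form. Let $\hat H_{\bf A}=\sum_j[\bp_j-{\bf A}(\br_j)]^2/2+\Phi$, where ${\bf A}$ is linear in $\br$ and $\Phi$ is a symmetric, confining, nonnegative potential. In quasi-2D we include $\hat H_z$. The diamagnetic inequality \cite{Simon1976,Simon1979} states that
\begin{equation}
\bigl|\la{\sf x}|e^{-\hat H_{\bf A}/T}|{\sf x}'\ra\bigr|\le\la{\sf x}|e^{-\hat H_{\bf 0}/T}|{\sf x}'\ra
\end{equation}
for all $N$-particle configurations ${\sf x},{\sf x}'$. Its ground-state version is a known tool for rotating gases \cite{Bru2008}. The bosonic partition function is a sum of integrals of these kernels over permutations, with positive weights. Hence $Z_{\bf A}\le Z_{\bf 0}$.

For any bosonic state and any $T>0$, the Gibbs variational principle then gives
\begin{equation}\label{eq_gibbs}
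\la\hat H_{\bf A}\ra\ge TS-T\ln Z_{\bf A}\ge TS-T\ln Z_{\bf 0}.
\end{equation}
We choose $T$ such that the Gibbs state of $\hat H_{\bf 0}$ has entropy $S$, with $T\to0$ for $S=0$. The right-hand side is then the equilibrium energy of $\hat H_{\bf 0}$ at entropy $S$. Completing the square shows that $\hat H-a\hat L$ is of the form $\hat H_{\bf A}$, with ${\bf A}=a(-y,x)$ and the trap frequency $\sqrt{\omega^2-a^2}$. This proves Eq.~\ref{eq_gen}.

Since $\cE$ is the minimal energy at given entropy, operator inequalities carry over to it. We denote by $\hat H(\nu)$ the Hamiltonian at trap frequency $\nu$. Under $\br\to\br/\sqrt s$ and $\bp\to\sqrt s\,\bp$, the in-plane kinetic and trap energies of $\hat H(s\omega)$ become $s$ times those of $\hat H(\omega)$. By (C), the interaction also acquires the factor $s$. Thus $\hat H(s\omega)$ is unitarily equivalent to
\begin{equation}
s\hat H(\omega)+(1-s)\hat H_z\ge s\hat H(\omega).
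\end{equation}
This gives $\cE(S,s\omega)\ge sE_0(S)$, with equality if $\hat H_z$ is absent.

Without (C), we still have $\hat H(s\omega)\ge s^2\hat H(\omega)$, because all terms are nonnegative. Eq.~\ref{eq_gen} and $E_0\le E$ then give $E-E_0\ge aL-a^2E/\omega^2$. The choice $a=\omega^2L/2E$ yields $E-E_0\ge\omega^2L^2/4E$, as stated in Sec.~\ref{sec_diss}.

\section{Anisotropic trap}\label{app_aniso}

\subsection{Free evolution}

We introduce $X=\sqrt{\omega_x}\,x$ and $P_x=p_x/\sqrt{\omega_x}$, and likewise $Y$ and $P_y$. The in-plane one-body Hamiltonian is
\begin{equation}
h=\frac{\omega_x}{2}(P_x^2+X^2)+\frac{\omega_y}{2}(P_y^2+Y^2).
\end{equation}
The one-body operators of $\tilde L$ and $Q$ are $\ell=XP_y-YP_x$ and $q=XY+P_xP_y$. From $\dot X=\omega_xP_x$, $\dot P_x=-\omega_xX$, and the corresponding equations for $Y$, we find
\begin{equation}\label{eq_prec}
i[h,\ell]=\delta\,q,\qquad i[h,q]=-\delta\,\ell .
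\end{equation}
The operator $\sum_j\ell_j$ generates area-preserving linear maps of the positions. It commutes with the interaction by (C), and with $\hat H_z$. This proves the first part of Eq.~\ref{eq_disc}. We note that $|L-\tilde L|\le(\omega_x/\bw-1)E/\omega_y$, which follows from $2|\la XP_y\ra|\le\la X^2+P_y^2\ra$ and its counterpart for $YP_x$.

For the second part we take $a^2+b^2<\bw^2$. With ${\bf R}=(X,Y)$ and ${\bf P}=(P_x,P_y)$,
\begin{equation}
h-a\ell-bq=\tfrac12{\bf P}^TG{\bf P}+\tfrac12{\bf R}^TG{\bf R}-a{\bf P}^TJ{\bf R},
\end{equation}
where
\begin{equation}
G=\begin{pmatrix}\omega_x&-b\\-b&\omega_y\end{pmatrix},\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\end{equation}
$G$ is positive, with determinant $D=\bw^2-b^2>a^2$. We substitute ${\bf R}=G^{1/2}\boldsymbol\xi$ and ${\bf P}=G^{-1/2}\boldsymbol\pi$, and set ${\bf A}=aG^{-1/2}JG^{1/2}\boldsymbol\xi$. The identity $J^TG^{-1}J=G/D$ gives ${\bf A}^2=(a^2/D)\,\boldsymbol\xi^TG^2\boldsymbol\xi$, so that
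\begin{equation}
h-a\ell-bq=\tfrac12(\boldsymbol\pi-{\bf A})^2+\tfrac12\Bigl(1-\frac{a^2}{D}\Bigr)\boldsymbol\xi^TG^2\boldsymbol\xi .
\end{equation}
The product of the two trap frequencies in this expression is $D-a^2=\bw^2-a^2-b^2$.

The physical position is $\br=M\boldsymbol\xi$, with $\det M=\sqrt D/\bw\le1$. The interaction therefore obeys $U(M\boldsymbol\xi,z)\ge\det M\,U(M\boldsymbol\xi,z)$, and the latter is the original interaction by (C). We remove ${\bf A}$ with Eq.~\ref{eq_gibbs} and apply (LDA) to the remaining gas at rest. This yields
\begin{equation}
E-a\tilde L-bQ\ge\cE\bigl(S,\sqrt{\bw^2-a^2-b^2}\bigr).
\end{equation}
Choosing $(a,b)$ parallel to $(\tilde L,Q)$ and optimizing its length gives $\tilde L^2+Q^2\le\Lambda^2$. The upper bound in Eq.~\ref{eq_Lambda} follows from $\cE(S,s\bw)\ge s\,\cE(S,\bw)$ at $s=\cE(S,\bw)/E$.

The rigidly rotating equilibrium is the Gibbs state of $\hat H-a\sum_j\ell_j$, with $a>0$. In (LDA) it satisfies $E-a\tilde L=\cE(S,\sqrt{\bw^2-a^2})$. The definition of $\Lambda$ then gives $\tilde L\ge\Lambda$, and hence $\tilde L=\Lambda$ and $Q=0$. For $U=0$, Eq.~\ref{eq_prec} gives $\tilde L(t)=\Lambda\cos\delta t$, so Eq.~\ref{eq_cos} is attained.

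\subsection{Evolution during stirring}

The trap exerts the torque $\tau=(\omega_x^2-\omega_y^2)\chi$, which adds the term $-\Omega\tau$ to the right-hand side of Eq.~\ref{eq_K}. Thus
\begin{equation}\label{eq_torque}
L=\frac{\Delta E-W}{\Omega}+\int\md t\,\tau .
\end{equation}
For $|a|<\bw$, the operator $\hat H-a\bw\sum_jx_jy_j$ describes a gas at rest in a trap with the frequency product $\bw\sqrt{\bw^2-a^2}\ge\bw^2-a^2$. Since $\cE$ increases with the trap frequency, $E-a\bw\chi\ge\cE(S,\sqrt{\bw^2-a^2})$. This means $\bw|\chi|\le\Lambda$ in every state. During the whole protocol $S=S_i$ and $E\le E_m$, so Eq.~\ref{eq_Lambda} gives $\bw\Lambda\le\sqrt{E_m^2-E_i^2}$. Inserting this into Eq.~\ref{eq_torque} proves Eq.~\ref{eq_total}.

\section{Equation of state}\label{app_eos}

For the pure-2D gas, the pressure is $T^2\cP(\alpha)/2\pi$ with $\alpha=\mu/T$ \cite{Yefsah2011}. We define $\cD=\cP'$ and $\cG=\int_{-\infty}^\alpha\cP\,\md\alpha'$. Integration over the trap, together with the virial relation $E=\omega^2I$, gives $N=T^2\cP/\omega^2$ and $E=2T^3\cG/\omega^2$. Differentiating at fixed $N$, we find
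\begin{equation}
c=3-\frac{2\cP^2}{\cD\,\cG}.
\end{equation}
For the estimate in Sec.~\ref{sec_exp} we use the ideal gas for $\alpha<0$, and add a Thomas-Fermi core for $\alpha>0$, so that $\cP=\zeta(2)+\pi\alpha^2/\tilde g$ and $\cG=\zeta(3)+\zeta(2)\alpha+\pi\alpha^3/3\tilde g$. At $\alpha=39/67$ this gives $\cP\approx13.1$, $\cD\approx39.3$, and $\cG\approx4.38$. Hence $c\approx1.0$, $E/N\approx45\,$nK, and $N\approx41\,000$, close to the reported atom number.

For the quasi-2D gas we expand the rotating-frame free energy in (LDA) as $F(T)-I(T)\Omega_f^2/2$. This gives $L=I\Omega_f$ and $E=E_\meq(T_f)+(I+T_fI')\Omega_f^2/2$, where $E_\meq(T)$ is the energy at rest and $I'=\md I/\md T$. With the heat capacity $C$, to order $w^2$,
\begin{equation}
T_\mw-T_\meq=w^2\Bigl[T_f-\frac{\omega^2(I+T_fI')}{2C}\Bigr],
\end{equation}
where $w=(\Delta E-W)/(\Omega\omega I)$. For $\omega^2I=E_\meq$ this reduces to Eq.~\ref{eq_bias}.

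\end{document}
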